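# Twin Nodes and the Threshold for Chaotic Cluster Synchronization in Coupled Hypergraph Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled hypergraph maps (CHMs) are iterated interval maps that interact through the Laplacian of a chemical hypergraph. Böhle, Kuehn, Mulas and Jost observed numerically that they form chaotic synchronized clusters. We prove this at strong coupling on arbitrary hypergraphs, and we identify the clusters and the threshold. Let the node map $f$ be piecewise smooth with slopes bounded away from zero, and put $\Lambda=\int_0^1\log|f'(x)|\,dx$. If $\Lambda<0$, then for every sufficiently large coupling almost every orbit is chaotic, and two nodes synchronize exactly when they are twins, that is, have the same incidences. If $\Lambda>0$, these clusters are linearly unstable. The threshold is therefore set by $\Lambda$ and not by the Lyapunov exponent of $f$. For the tent map it lies at $\mu=2$. For the logistic map we compute an order parameter exactly in the limit of infinite coupling and find the transition at $\mu=\mathrm e$. The main tool justifies a random phase approximation for infinite times, without noise and without invariant cones.

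## I. Introduction

Synchronization is a central collective phenomenon in networks, from lasers to neural populations [1]. In chemistry, ecology and neuroscience, a single interaction often involves several units, so that hypergraphs replace graphs; see [2] for a survey. For reaction networks, Jost and Mulas [3] introduced chemical hypergraphs, whose hyperedges have inputs and outputs, together with a Laplacian that compares the two.

Böhle, Kuehn, Mulas and Jost [4] used this operator to define coupled hypergraph maps (CHMs). Their simulations show clusters that are internally synchronized, chaotic and mutually uncorrelated, even when the single node map is not chaotic. They supported this by linearizing at the completely synchronized state, and they noted that the cluster states need stability conditions of their own. Master stability functions for hypergraphs [5] and general methods for admissible cluster patterns [6,7] reduce such questions to variational equations along a reference orbit. For chaotic orbits, the exponents of these equations are usually found numerically. Moreover, they do not tell which pattern a typical initial state selects. We know of no earlier proof that CHMs typically converge to chaotic clusters.

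Here we give such a proof for strong coupling. It is global in phase space, requires no symmetry, and determines the clusters, their statistics and the threshold. We first recall the relevant ideas from coupled map lattices. We then rewrite CHMs as systems driven by fast phases. The main part contains the theorems and their proofs, followed by the tent and logistic maps. We end with the questions that remain open.

## II. Coupled Map Lattices

A coupled map lattice [8] on a connected graph with normalized Laplacian $\Delta_{\mathcal G}$ is the iteration $x_{n+1}=(I-\epsilon\Delta_{\mathcal G})f(x_n)$, where $f$ acts on each coordinate. The standard node maps are the tent map $\frac\mu2\min\{x,1-x\}$ and the logistic map $\mu x(1-x)$, with $0<\mu\le4$. An orbit of $f$ with Lyapunov exponent $\mu_0$ gives a synchronized solution. It is transversally linearly stable if
$$\mathrm e^{\mu_0}|1-\epsilon\lambda|<1 \tag{1}$$
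for all nonzero eigenvalues $\lambda$ [9]. On the hypergraphs analyzed in [4], differences within a cluster belong to the eigenvalue $0$, and (1) becomes the criterion $\mu_0<0$ proposed there.

Rigorous descriptions of typical orbits mostly concern weak coupling [10] or special mean-field systems [11]. For large $|\epsilon|$, two other ideas become relevant. The first is the random phase approximation, in which a large multiple of a state variable, taken modulo one, is treated as noise [12]. For the standard map, rigorous results in this direction cover finite times or growing parameters [13], or use added noise [14]. They rely on cones of expanded directions. The second idea is that identical maps can be synchronized by common noise [15].

We will show that the first idea is valid for CHMs over infinite times, and that the second then explains the clusters. The proof uses Yomdin's method of covering iterates by charts with bounded derivatives [16], which Burguet applied to Lebesgue-typical orbits [17]. The additional ingredient is a cover whose Jacobians are evenly distributed over the phases.

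## III. Coupled Hypergraph Maps

Let $\mathcal H$ be a chemical hypergraph on the nodes $1,\dots,d$. Put $B_{ih}=1$ if $i$ is an input of the hyperedge $h$, $B_{ih}=-1$ if it is an output, and $B_{ih}=0$ if it is both or neither. Let $W$ be the diagonal matrix of the degrees $\sum_{h\ni i}(|h|-1)$. We assume that all degrees are positive and that no row of $B$ vanishes. The Laplacian of [4] is $\Delta=W^{-1}BB^{\top}$, and the CHM on $[0,1]^d$ is
$$x_{n+1}=F(x_n):=\sigma\big(Mf(x_n)\big),\qquad M=I-\epsilon\Delta . \tag{2}$$
Here $\sigma(u)=\operatorname{dist}(u,2\mathbb Z)$ acts on each coordinate.

The matrix $\Delta$ is rational and has no zero row. It is diagonalizable, being self-adjoint for the scalar product given by $W$. Let $V$ be its range and $r=\dim V=\operatorname{rank}B$. Then
$$\log|\det M|=r\log|\epsilon|+O(1)\qquad\text{as }|\epsilon|\to\infty. \tag{3}$$

Two nodes are *twins* if their rows of $\Delta$ agree. The rows of $\Delta$ satisfy the same linear relations as those of $W^{-1}B$, so twins are nodes with the same row of $B$ and the same degree. When no node is both input and output of a hyperedge, this is the notion of [18]. Graphs have no twins. The *cluster manifold* $\mathcal M$ is the invariant set on which twins have equal states.

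We call a continuous map $f:[0,1]\to[0,1]$ *admissible* if it has two properties:

- Finitely many break points, including $0$ and $1$, cut $[0,1]$ into closed intervals on which $f$ is $C^\infty$, with $f'\ne0$ in their interiors.
- The function $\log|f'|$ is integrable.

We call $f$ *regular* if in addition $\inf|f'|>0$. The tent map is regular, and the logistic map is admissible. When $M$ is invertible, preimages of null sets are null, so almost every orbit avoids the break points. "Almost every" always refers to Lebesgue measure.

Write $\langle a_n\rangle^+$ and $\langle a_n\rangle^-$ for the upper and lower limits of $\frac1N\sum_{n<N}a_n$. Define
$$\Lambda=\int_0^1\log|f'(x)|\,dx,\qquad 
\Gamma(x_0)=\Big\langle\sum_{i=1}^d\log^+\frac1{|f'(x_n(i))|}\Big\rangle^+ .$$
The number $\Gamma$ measures how closely an orbit recurs to critical points. For regular $f$ it is bounded independently of $x_0$ and $\epsilon$.

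Next we isolate the fast phases. Choose a basis $b_1,\dots,b_r$ of $V$ consisting of integer vectors, and put $v(\theta)=2\sum_k\theta_kb_k$. There are linear forms $g_1,\dots,g_r$ with $-\Delta y=v(g_1(y),\dots,g_r(y))$. Let $T=f\circ\sigma$ and $y_n=f(x_n)$, and let $\theta_n\in\mathbb T^r=\mathbb R^r/\mathbb Z^r$ have the coordinates $\epsilon g_k(y_n)$. Then (2) reads
$$x_{n+1}=\sigma\big(y_n+v(\theta_n)\big),\qquad y_{n+1}=T\big(y_n+v(\theta_n)\big). \tag{4}$$
The *random phase model* is (4) with independent uniform $\theta_n$.

The coordinates $v_i$ satisfy the same linear relations as the rows of $\Delta$. In particular, $v_i=v_j$ exactly for twins. Suppose the rows indexed by a set $S$ are linearly independent, which is true for every single row. Then $(v_i)_{i\in S}$ is a surjective homomorphism of tori, so
$$\big(v_i(\theta)\big)_{i\in S}\ \text{ is uniform on }(\mathbb R/2\mathbb Z)^S\text{ for uniform }\theta. \tag{5}$$

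## IV. Hypergraph Dynamics

The basic example of [4] is the hyperflower $\mathcal H_{c,t,\ell}$. It has $c$ central nodes and $\ell$ leaves of $t$ nodes each. Every hyperedge has the center as its inputs and one leaf as its outputs. The twin classes are the center and the leaves, and $r=\ell$. Any $\ell$ nodes from different classes have independent rows.

This example also shows the main difficulty. The largest eigenvalue has the eigenvector that is $-1$ on the center and $+1$ on the leaves. The folds of $f$ and $\sigma$ can change its sign on the center, which turns it into the constant vector. For $c=t$ that vector lies in the kernel of $\Delta$. Hence the strongly expanded directions do not form an invariant cone, however large $|\epsilon|$ is. Our main result needs no such cone.

**Theorem 1.** *Let $\mathcal H$ be as above and $f$ admissible. There is $\delta_*>0$ such that for every $\kappa>0$ there are $\rho,\epsilon_0>0$ with the following property. If $|\epsilon|\ge\epsilon_0$, then almost every orbit with $\Gamma\le\rho\log|\epsilon|$ satisfies (a)–(d).*

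*(a) At least $r$ Lyapunov exponents are positive: the $r$-th largest singular value $s_r(n)$ of $DF^n(x_0)$ obeys*
$$\liminf_{n\to\infty}\tfrac1n\log s_r(n)\ge\tfrac1{2d}\log|\epsilon| .$$

*(b) If $\Lambda<0$ and $i,j$ are twins, then $x_n(i)-x_n(j)\to0$, and*
$$\limsup_{n\to\infty}\tfrac1n\log|x_n(i)-x_n(j)|\le\Lambda+\kappa .$$

*(c) If $i,j$ are not twins, then $\langle|x_n(i)-x_n(j)|\rangle^-\ge\delta_*$.*

*(d) If the nodes in $S$ have independent rows, then the upper and lower frequencies with which $(x_n(i))_{i\in S}$ visits any box in $[0,1]^S$ are within $\kappa$ of its volume.*

*If $f$ is regular, the condition on $\Gamma$ holds automatically. In that case, moreover:*

*(e) Almost every orbit of $F|_{\mathcal M}$ satisfies (a), (c) and (d), and the upper and lower growth rates of infinitesimal differences between twins are within $\kappa$ of $\Lambda$.*

For regular $f$ with $\Lambda<0$, the theorem says that chaotic cluster synchronization occurs from almost every initial state, and that the clusters are exactly the twin classes. By (d), any $\ell$ clusters of a hyperflower become statistically independent as $|\epsilon|\to\infty$. By (e), the clusters are linearly unstable for $\Lambda>0$ and large $|\epsilon|$.

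Parts (b)–(e) follow from one principle: a strict drift inequality for the random phase model also holds along typical deterministic orbits.

**Proposition 2.** *Let $\phi:[0,1]^d\times\mathbb T^r\to[-\infty,\infty)$ be upper semicontinuous, with $\int\phi(y,\theta)\,d\theta<0$ for every $y$. Then there are $\rho,\epsilon_0>0$ such that, for $|\epsilon|\ge\epsilon_0$, almost every orbit with $\Gamma\le\rho\log|\epsilon|$ satisfies $\langle\phi(y_n,\theta_n)\rangle^+<0$.*

### Covering one fast phase

Let $Q=[0,1]^d$. For a $C^R$ map $u$ on $Q$ we use the seminorm $\|u\|=\max_{1\le k\le R}\sup_Q|D^ku|$. A *cover* is a finite family of injective $C^R$ maps $\psi_j:Q\to Q$ whose images cover $Q$, together with weights $w_j\ge\sup|\det D\psi_j|$.

To *refine* a cover by an integer $k$, we compose each $\psi_j$ with the $k^d$ homotheties of $Q$ onto the cubes of a regular grid, and divide the weights by $k^d$. This divides seminorms by at least $k$ and multiplies $\sum_jw_j^{1-s}$ by $k^{ds}$.

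**Lemma 3.** *Given $H\in\mathbb N$ and $\alpha\in(0,1)$, there are $K>0$, $R\ge2$ and $L_0>\mathrm e^K$ as follows. Let $L\ge L_0$ and $s=K/\log L$, and let $g:Q\to\mathbb R$ satisfy $\|g\|\le1$. Then there is a cover with labels $p_j\in\mathbb Z/H\mathbb Z$ such that:*

*(i) $\|Lg\circ\psi_j\|\le1$, and $\|u\circ\psi_j\|\le\|u\|$ for all $u$;*

*(ii) $Lg\circ\psi_j$ stays within $2/H$ of $p_j/H$ modulo one;*

*(iii) for every label $p$,*
$$\sum_{j:\,p_j=p}w_j^{1-s}\le(1+8\alpha)\,\mathrm e^K/H .$$

The proof distinguishes two situations. If $Lg$ varies strongly, the labels are equidistributed. If it does not, so few maps are needed that (iii) holds anyway.

*Proof.* Choose $K$ with $\mathrm e^{-K/2}\le\alpha/H$, and then $R\ge2$ with $\mathrm e^{Kd/R}\le1+\alpha$. Constants $C$ and terms $o(1)$ refer to $L\to\infty$ and are uniform in $g$. Note that $L^s=\mathrm e^K$ and $C^s=1+o(1)$.

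The chain rule gives $\|u\circ\psi\|\le C\|u\|\,\|\psi\|$ when $\|\psi\|\le1$. So it suffices to replace (i) by $\|\psi_j\|,\|Lg\circ\psi_j\|\le C$. A final bounded refinement then gives (i), at the cost of a factor $1+o(1)$ in (iii).

First refine the trivial cover by $\lceil L^{1/R}\rceil$. This costs a factor of at most $1+\alpha+o(1)$. On each small cube, rescaled to $Q$, the function $Lg$ becomes a function $h$ with
$$A:=\|h\|\le L,\qquad |D^Rh|\le1 .$$
Since $(1+\alpha)(1+3\alpha)<1+8\alpha$, it is enough to cover $Q$ for each such $h$ with the bound $(1+3\alpha+o(1))\mathrm e^K/H$ in (iii). Any map on which $h$ oscillates by at most $1/H$ can be given a label satisfying (ii).

*Case 1: $A\le L^{1/(2d)}$.* Refine by $k=\lceil H\sqrt d\,L^{1/(2d)}\rceil$. On each cube, $h$ has seminorm at most $1$ and oscillation at most $1/H$. The sum over all labels is
$$k^{ds}=(1+o(1))\,\mathrm e^{K/2}\le(\alpha+o(1))\,\mathrm e^K/H .$$

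*Case 2: $A>L^{1/(2d)}$.* Let $P$ be the Taylor polynomial of $h$ at $0$ of degree $R-1$. Then $\|h-P\|\le C$, so $\|P\|\ge A/2$ for large $L$. By equivalence of norms on polynomials, some first derivative, say $q=\partial_1P/A$, satisfies $\sup_Q|q|\ge c_1(d,R)>0$.

Put $\alpha'=\alpha\mathrm e^{-Kd}/H$. There is $\eta>0$, independent of $q$, such that $\{|q|\le3\eta\}$ has volume at most $\alpha'$. This follows by compactness of the unit sphere of polynomials of degree less than $R$, because a nonzero polynomial vanishes only on a null set.

Fix $a$ with $1/a\in\mathbb N$ and $4\sqrt d\,a/\eta\le\alpha'$. Tile $Q$ by boxes $[z^-,z^+]\times Q'$, where $z^+-z^-=a$ and $Q'$ is a $(d-1)$-cube of side $a^2$. On a box, $\partial_1h$ oscillates by at most $\sqrt d\,aA\le\alpha\eta A$.

Call a box *steep* if $m:=\min|\partial_1h|\ge\eta A$ on it. On every other box $|\partial_1h|\le2\eta A$, and hence $|q|\le3\eta$ for large $L$. The boxes that are not steep thus have total volume at most $\alpha'$.

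Consider a steep box. We take $\partial_1h>0$, the other sign being symmetric. Then $m\le\partial_1h\le(1+\alpha)m$. Put
$$J=\Big[\max_{Q'}h(z^-,\cdot),\ \min_{Q'}h(z^+,\cdot)\Big],\qquad |J|\le(1+\alpha)am .$$
For $\xi\in J$ and $z'\in Q'$, let $\zeta(\xi,z')\in[z^-,z^+]$ solve $h(\zeta,z')=\xi$. For each integer $k$ with $[k/H,(k+1)/H]\subset J$, define
$$\psi(z)=\Big(\zeta\big(\tfrac{k+z_1}H,z'\big),\,z'\Big),$$
where $z'$ is the image of $(z_2,\dots,z_d)$ under the homothety onto $Q'$. Then $h\circ\psi=(k+z_1)/H$, and we assign the label $k$ modulo $H$.

The function $h/A$ has seminorm $1$ and satisfies $\partial_1h/A\ge\eta$. The implicit function theorem therefore gives $\|\psi\|\le C$. Moreover,
$$|\det D\psi|=\frac{|Q'|}{H\,\partial_1h}\le w:=\frac{|Q'|}{Hm}.$$
Since $m\le L$, we have $w^{-s}\le(1+o(1))\mathrm e^K$. Each label occurs at most $|J|+1$ times, and $am\to\infty$. So each label receives at most $(1+\alpha+o(1))\,a|Q'|\,\mathrm e^K/H$ from this box. From all steep boxes together it receives at most $(1+\alpha+o(1))\mathrm e^K/H$.

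It remains to see what these maps miss. The functions $h(z^\pm,\cdot)$ oscillate by at most $\sqrt d\,a^2A$ on $Q'$. Let $a'=2\sqrt d\,a^2/\eta$. For large $L$ we have $\eta Aa'\ge\sqrt d\,a^2A+1$. Hence, if $z^-+a'\le z_1\le z^+-a'$, the value $h(z)$ lies in $J$ at distance at least $1$ from its ends, and $z$ is covered. Only two end boxes remain, of relative volume $2a'/a\le\alpha'$.

Altogether, the uncovered set lies in boxes of total volume at most $2\alpha'$, each of volume at least $1/C$. Cut each into $\lceil H\sqrt d\,L\rceil^d$ congruent boxes and parametrize these affinely. On them, $h$ has seminorm at most $1$ and oscillation at most $1/H$. Their total contribution is at most
$$(1+o(1))\,2\alpha'\mathrm e^{Kd}\le(2\alpha+o(1))\,\mathrm e^K/H .$$
Adding the two contributions proves the lemma. ∎

### Proof of Proposition 2

*Reduction.* The function $\phi$ is a decreasing limit of continuous functions $\phi_k$. The open sets $\{y:\int\phi_k\,d\theta<0\}$ increase and cover $[0,1]^d$, so one of them is the whole cube. We may thus take $\phi$ continuous. After multiplying it by a small positive number, we have, for some $\beta>0$,
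$$\int\mathrm e^{\phi(y,\theta)}\,d\theta\le\mathrm e^{-4\beta}\qquad\text{for all }y.$$

*Discretization.* Let $\mathcal C\subset\mathbb R$ be the preimage of the break points under $\sigma$. It is discrete and $2$-periodic. Put $C_1=1+4\sum_k|b_k|$. For $y\in[0,1]^d$ and $p\in(\mathbb Z/H\mathbb Z)^r$ we define two quantities:

- $\phi^*(y,p)$ is the supremum of $\phi(y',\theta)$ over $|y'-y|\le1/H$ and all $\theta$ within $2/H$ of $p/H$ in each coordinate.
- $\nu(y,p)$ equals $2^d$ if some coordinate of $y+v(p/H)$ is within $C_1/H$ of $\mathcal C$, and equals $1$ otherwise.

If $\nu(y,p)\ne1$, then on the whole cell $p/H+[0,1/H]^r$ some coordinate of $y+v(\theta)$ is within $2C_1/H$ of $\mathcal C$. By (5), the fraction of such $p$ is $O(1/H)$, uniformly in $y$. Using the uniform continuity of $\phi$, we can therefore fix $H$ so that
$$H^{-r}\sum_p\nu(y,p)\,\mathrm e^{\phi^*(y,p)}\le\mathrm e^{-3\beta}\qquad\text{for all }y. \tag{6}$$
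We also require $2C_1/H$ to be less than the smallest gap of $\mathcal C$. Choose $\alpha$ with $(1+8\alpha)^r<\mathrm e^\beta$. Take $K,R$ from Lemma 3, and put $L=|\epsilon|$ and $s=K/\log L$.

*Charts.* Fix $\tau\le1/(H\sqrt d)$ with $\tau|g_k|\le1$ for all $k$. A *chart* is a $C^R$ map $\gamma:Q\to\mathbb R^d$ with $\|\gamma\|\le\tau$.

Write $G(y)=T(My)$, so that $y_{n+1}=G(y_n)$. Let $X$ be the set of $y_0\in[0,1]^d$ for which no coordinate of any $My_n$ lies in $\mathcal C$. It has full measure, and $G(X)\subset X$. Define
$$\Omega_N(y_0)=\exp\Big(\sum_{n<N}\phi(y_n,\theta_n)\Big)\,|\det DG^N(y_0)|^s$$
on $X$, and $\Omega_N=0$ elsewhere. Finally, let
$$Z_N(\gamma)=\int_Q\Omega_N(\gamma(z))\,|\det D\gamma(z)|^s\,dz,\qquad Z_N=\sup_\gamma Z_N(\gamma).$$
Clearly $Z_0\le1$. We claim that, for large $|\epsilon|$ and all $N$,
$$Z_{N+1}\le\mathrm e^{rK-2\beta}Z_N . \tag{7}$$

*One step.* Let $\gamma$ be a chart that meets $[0,1]^d$ in a point $y$; otherwise $Z_{N+1}(\gamma)=0$. Apply Lemma 3 to $\operatorname{sgn}(\epsilon)\,g_1\circ\gamma$. For each resulting map $\psi$, apply it to $\operatorname{sgn}(\epsilon)\,g_2\circ\gamma\circ\psi$, and continue up to $g_r$. Property (i) allows this and preserves the earlier bounds.

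Composing the maps and multiplying the weights gives a cover $\{\psi_j\}$ with labels $p_j\in(\mathbb Z/H\mathbb Z)^r$. It satisfies $\|\epsilon g_k\circ\gamma\circ\psi_j\|\le1$ for all $k$, and
$$\sum_{j:\,p_j=p}w_j^{1-s}\le(1+8\alpha)^r\,\mathrm e^{rK}H^{-r}. \tag{8}$$
In particular, $\|M\gamma\circ\psi_j\|\le C$ with $C$ independent of $\epsilon$.

By (ii), each coordinate of $M\gamma\circ\psi_j$ stays within $C_1/H$ of the same coordinate of $y+v(p_j/H)$, modulo $2$. So its image meets at most $\nu(y,p_j)$ of the open boxes on which $T$ is smooth. For each such box $\omega$, extend $T|_\omega$ to a smooth map $T_\omega$ on $\mathbb R^d$. By periodicity, the derivatives up to order $R$ can be bounded independently of $\omega$. Put
$$\gamma_{j\omega}=T_\omega\circ M\gamma\circ\psi_j .$$
Then $\|\gamma_{j\omega}\|\le C$. After a bounded refinement all $\gamma_{j\omega}$ are charts, and (8) changes by a factor $1+o(1)$.

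Suppose $\gamma(\psi_j(z))\in X$ and $M\gamma(\psi_j(z))\in\omega$. Then $G$ maps $\gamma(\psi_j(z))$ to $\gamma_{j\omega}(z)$. The chain rule gives, at $z$,
$$\big(\Omega_{N+1}(\gamma)\,|\det D\gamma|^s\big)\circ\psi_j\cdot|\det D\psi_j|
\;\le\;\mathrm e^{\phi^*(y,p_j)}\,w_j^{1-s}\;\Omega_N(\gamma_{j\omega})\,|\det D\gamma_{j\omega}|^s .$$
Integrating, and summing over $j$ and $\omega$, we obtain
$$Z_{N+1}(\gamma)\le Z_N\sum_jw_j^{1-s}\,\nu(y,p_j)\,\mathrm e^{\phi^*(y,p_j)} .$$
Now (6), (8) and the choice of $\alpha$ give (7).

*Conclusion.* Finitely many homothetic charts cover $[0,1]^d$. Hence (7) yields
$$\int\Omega_N(y)\,dy\le C\,\mathrm e^{(rK-2\beta)N}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost every orbit has $\Omega_N(y_0)\le\mathrm e^{(rK-\beta)N}$ for all large $N$. On the other hand,
$$|\det DG(y_n)|=|\det M|\prod_i|f'(x_{n+1}(i))| ,$$
and $s\log|\det M|\to rK$ by (3). Taking logarithms, we find for large $|\epsilon|$
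$$\langle\phi(y_n,\theta_n)\rangle^+\le-\frac\beta2+\frac{K\,\Gamma}{\log|\epsilon|}.$$
The proposition follows with $\rho=\beta/(4K)$. ∎

### Proof of Theorem 1

We apply Proposition 2 finitely many times and take the smallest $\rho$ and the largest $\epsilon_0$. As functions of $(y,\theta)$, write $x'=\sigma(y+v(\theta))$ and $y'=f(x')$. By (5), each $x'(i)$ is uniform on $[0,1]$ when $\theta$ is uniform.

*(a)* By (3), the lower growth rate of $|\det DF^n|$ is at least $r\log|\epsilon|-C-\Gamma$. The first $r-1$ singular values are at most $(C|\epsilon|)^n$, and the others are at most $s_r(n)$. Therefore
$$(d-r+1)\liminf\tfrac1n\log s_r(n)\ge\log|\epsilon|-C-\Gamma .$$
This gives (a) for $\rho\le1/4$ and large $|\epsilon|$.

*(b)* For twins $i,j$ put
$$\delta=|y(i)-y(j)|,\qquad u=\min\{y(i),y(j)\}+v_i(\theta).$$
Since $v_i=v_j$, the next distance is
$$\delta'=|y'(i)-y'(j)|=|T(u+\delta)-T(u)|, \tag{9}$$
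and $u$ is uniform modulo $2$.

Let $\chi_\eta(u)$ be the logarithm of the maximum of $|T'|$ on $[u-\eta,u+\eta]$, including one-sided derivatives. It is upper semicontinuous. By monotone convergence, its mean tends to $\Lambda$ as $\eta\to0$. Fix $\eta$ so that this mean is less than $\min\{0,\Lambda+\kappa\}$, and define
$$\phi=\log\frac{\min\{\delta',\eta\}}{\min\{\delta,\eta\}}\quad\text{if }\delta>0,\qquad \phi=\chi_\eta(u)\quad\text{if }\delta=0 .$$

For $\delta\le\eta$ we have $\phi\le\chi_\eta(u)$. So $\phi$ is upper semicontinuous, and its mean is negative for such $\delta$.

For $\delta>\eta$ we have $\phi\le0$. The continuous periodic function $T(u+\delta)-T(u)$ has mean zero and so vanishes somewhere. Thus $\phi<0$ on an open set, and the mean is again negative.

If the distance $\delta_n$ vanishes at some time, it stays zero. Otherwise the sum of $\phi$ along the orbit telescopes, and Proposition 2 shows that $\delta_n\to0$. Hence $\log(\delta_{n+1}/\delta_n)\le\chi_\eta(u_n)$ for large $n$. A second application, to $\chi_\eta(u)-\Lambda-\kappa$, bounds the rate. Finally, $|x_{n+1}(i)-x_{n+1}(j)|\le\delta_n$.

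*(c)* Let $i,j$ not be twins, and put $E(y)=\int|x'(i)-x'(j)|\,d\theta$. Suppose $E(y)=0$. Then, for one of the two signs, the affine function
$$y(i)+v_i(\theta)\pm\big(y(j)+v_j(\theta)\big)$$
lies in $2\mathbb Z$ on a set of positive measure, and so is a constant in $2\mathbb Z$. The minus sign is excluded because $v_i\ne v_j$. The plus sign gives $y(i)+y(j)\in2\mathbb Z$, which forces $y(i)\in\{0,1\}$.

The continuous function $k(\xi)=\min\{E(y):y(i)=\xi\}$ is therefore positive on $(0,1)$. As $f$ has finite fibers, $k_0=\int_0^1k(f(x))\,dx>0$. The function
$$\phi=\tfrac12k_0-|x'(i)-x'(j)|+k(y(i))-k(y'(i))$$
has mean $\frac12k_0-E(y)+k(y(i))-k_0\le-\frac12k_0$. Its last two terms telescope along orbits. This proves (c), with $\delta_*$ the least value of $k_0/2$ over all such pairs.

*(d)* By (5), $(x'(i))_{i\in S}$ is uniform on $[0,1]^S$. For a box $U$, apply Proposition 2 to
$$\mathbf 1_{\overline U}-|U|-\kappa/2\qquad\text{and}\qquad|U|-\kappa/2-\mathbf 1_{U^\circ},$$
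evaluated at this vector. The finitely many boxes with corners in a fine grid approximate all boxes from inside and outside, up to volume $\kappa/2$.

*(e)* Use one coordinate for each twin class. Then $F|_{\mathcal M}$ has the form (2), with $\Delta$ restricted to the vectors that are constant on classes. This subspace contains $V$. So the restriction is rational and diagonalizable, has range $V$, and has no zero row. The proofs above use nothing else, and they apply on $\mathcal M$.

Along an orbit in $\mathcal M$, an infinitesimal difference between twins $i,j$ is multiplied by $\pm f'(x_n(i))$ in each step. It remains to apply Proposition 2 to the bounded functions $\pm(\log|f'(x'(i))|-\Lambda)-\kappa$, redefined at the break points to be upper semicontinuous. ∎

### The tent map

Here $\Lambda=\log(\mu/2)$, and the classification is also nonlinear above the threshold.

**Corollary 4.** *Let $f$ be the tent map with $\mu\ne2$, and let $|\epsilon|$ be sufficiently large. Then almost every orbit has at least $r$ positive Lyapunov exponents, and two distinct nodes synchronize if and only if they are twins and $\mu<2$.*

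*Proof.* By Theorem 1, only the case $\mu>2$ remains. For large $|\epsilon|$, all eigenvalues of $M$ have modulus at least $1$. Sign changes are isometries of the norm given by $W$. So $F$ is piecewise affine on finitely many polytopes and expands this norm by at least $\mu/2>1$.

By a theorem of Tsujii [19], such a map has finitely many ergodic absolutely continuous invariant probability measures, whose basins cover almost every point. For each of these measures, $|x(i)-x(j)|$ has positive mean. ∎

For the tent map $\Lambda$ equals $\mu_0$, which explains the success of the criterion $\mu_0<0$ in [4]. In general the two numbers can have opposite signs. Take $f(x)=\min\{2x,1-2x\}$ on $[0,\frac12]$ and $f(x)=(2x-1)/8$ on $[\frac12,1]$. Almost every orbit of $f$ has $\mu_0=\log2$, but $\Lambda=-\frac12\log2$. At strong coupling twins synchronize, so $\mu_0<0$ is not necessary.

### The logistic map

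Now $\Lambda=\log\mu-1$. For $\mu<\mathrm e$ and large $|\epsilon|$, Theorem 1 gives an alternative: almost every orbit either shows chaotic cluster synchronization or has $\Gamma>\rho\log|\epsilon|$.

The second possibility cannot be removed. For $\mu=2$ on a hyperflower with $c=t$, the state $(\frac12,\dots,\frac12)$ is a superattracting fixed point for every $\epsilon$. However, if the coupling tends to infinity first, the transition can be computed exactly and without any condition on $\Gamma$.

**Theorem 5.** *Let $f$ be the logistic map with $0<\mu<4$, and let $x_0$ be random with a density. For twins $i\neq j$ put $\delta_n=|f(x_n(i))-f(x_n(j))|$. Then*
$$\lim_{N\to\infty}\ \lim_{|\epsilon|\to\infty}\ \frac1N\sum_{n<N}\mathbb E\log\frac1{1-\delta_n}=\max\{0,\ \log\mu-1\}. \tag{10}$$
*In particular, the mean distance between twins vanishes in this limit exactly for $\mu\le\mathrm e$.*

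*Proof.* We first show that, for fixed $n$, the law of $x_n$ converges in total variation to that of the random phase model. This step is a form of Poincaré's method of arbitrary functions.

Let $Y=f(x_0)$, and let $\theta$ be independent and uniform on $[0,1]^r$. Since $V$ is spanned by eigenvectors with nonzero eigenvalues, $M^{-1}v(\theta)=O(1/|\epsilon|)$. Translation is continuous in $L^1$, so the laws of $Y$ and $Y+M^{-1}v(\theta)$ become close in total variation.

Under $\sigma\circ M$, these variables are mapped to $x_1$ and $\sigma(MY+v(\theta))$. The latter has the law of $\sigma(Y+v(\theta))$, because $MY-Y\in V$ only shifts $\theta$ modulo one. This settles $n=1$. Both evolutions preserve absolute continuity and do not increase total variation distances, so the claim follows by induction.

It remains to treat the random phase model. The map $T$ has period one, and $0\le\delta\le\mu/4<1$. A direct calculation gives
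$$T(u+\delta)-T(u)=\begin{cases}\mu\delta\,(1-\delta-2u),&0\le u\le1-\delta,\\[2pt] \mu(1-\delta)(2u+\delta-2),&1-\delta\le u\le1.\end{cases}$$
Both linear pieces run between $\pm\mu\delta(1-\delta)$. By (5) and (9), therefore,
$$\delta_{n+1}=\mu\,U_n\,\delta_n(1-\delta_n), \tag{11}$$
with independent $U_n$ uniform on $[0,1]$.

Equation (11) is a random logistic map in the sense of Athreya and Dai [20], who determined its extinction threshold and the stationary mean of $-\log(1-\delta)$. We give the short argument needed for time averages. Put $\Psi(\delta)=-\log(1-\delta)$ and $S_N=\sum_{n<N}\log(\mu U_n)$. Almost surely $\delta_0>0$ and $S_N=N\Lambda+o(N)$, and
$$\log\delta_N=\log\delta_0+S_N-\sum_{n<N}\Psi(\delta_n). \tag{12}$$
If $\Lambda<0$, this gives $\delta_N\to0$.

If $\Lambda\ge0$, fix $\eta\in(0,1)$. Let $k\le N$ be the last time with $\delta_k\ge\eta$, or $k=0$ if there is none. Since $S_N-S_k\ge-o(N)$ uniformly in $k\le N$,
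$$0\ge\log\delta_N\ge\log\min\{\eta,\delta_0\}-o(N)-\Psi(\mu/4)-N\Psi(\eta).$$
Letting $\eta\to0$ shows that $\frac1N\log\delta_N\to0$. By (12), the time average of $\Psi(\delta_n)$ then tends to $\Lambda$. In both cases, bounded convergence gives (10).

The last assertion follows from $\delta\le\Psi(\delta)\le C\delta$ on $[0,\mu/4]$, together with $|x_{n+1}(i)-x_{n+1}(j)|\le\delta_n\le\mu|x_n(i)-x_n(j)|$. ∎

For $\mathrm e<\mu<3$ the logistic map has an attracting fixed point, so $\mu_0<0$, and yet (10) is positive. In this limit, $\mu_0<0$ is therefore not sufficient for cluster synchronization either.

## V. Conclusion & Outlook

Chaotic cluster synchronization of CHMs was known from simulations on particular hypergraphs. For regular node maps we have proved it on all chemical hypergraphs with twins, for every sufficiently large coupling and almost every initial state, whenever $\Lambda<0$. The coupling supplies each twin class with a common, nearly uniform drive. This drive produces the chaos and decorrelates classes with independent rows. It also replaces the Lyapunov exponent of $f$ by the Lebesgue average $\Lambda$ in the threshold. Since graphs have no twins, the mechanism requires higher-order interactions.

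Several questions remain open:

- We have not made $\epsilon_0$ explicit, so the results do not certify the individual simulations of [4]. These include a pattern at moderate coupling on a cyclic hypergraph without twins. For regular maps, Theorem 1(c) shows that such patterns cannot attract a set of positive volume at strong coupling.
- For general regular maps with $\Lambda>0$ we have proved only linear instability. The nonlinear converse was obtained for the tent map and, in the limit (10), for the logistic map.
- For the logistic map at fixed $\epsilon$, we have not shown that $\Gamma\le\rho\log|\epsilon|$ on a set of positive volume. Proving this for most couplings would extend the synchronization below $\mu=\mathrm e$ to infinite times.
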